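\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\bff}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\fb}{{\mathfrak B}}
\newcommand{\ol}{\overline}
\newcommand{\lr}{\longrightarrow}
\newcommand{\ad}{{\rm ad}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}

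\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universal families on covers of moduli spaces]{Universal
families on covers of moduli spaces of principal bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a connected complex semisimple group and $X$ a smooth
projective curve of genus at least three. The moduli space
$\cm'_X(H)$ of topologically trivial regularly stable $H$-bundles on
$X$ has no universal bundle unless $H$ is adjoint. For every $H$ we
compute the greatest common divisor of the degrees of the generically
finite covers of $\cm'_X(H)$ which do carry a universal bundle. It is
a product of explicit numbers, one for each almost simple normal
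subgroup of $H$, however the centres of these subgroups are
identified in $H$. If none of them is $\Spin_{4m}$, it is also the
least degree of such a cover.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus at least
three. The moduli space of stable vector bundles of rank $n$ and
degree $d$ on $X$ carries a universal bundle exactly when
$\gcd(n,d)=1$ (see \cite{Ne, Ra}). More precisely, $\gcd(n,d)$ is the
least degree of a generically finite cover of the moduli space over
which a universal bundle exists (see \cite{DN, Ho}).

Now let $H$ be a connected reductive group over $\bc$, with centre
$Z(H)$ and adjoint group $H^{\ad}=H/Z(H)$. For $d\in\pi_1(H)$, write
$\cm'_X(H,d)$ for the moduli space of stable $H$-bundles of
topological type $d$ which are \textit{regularly stable}, that is,
have automorphism group $Z(H)$. Put $\cm'_X(H)=\cm'_X(H,0)$. Balaji,
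Biswas, Nagaraj and Newstead \cite{BBNN} proved that, for $H$
semisimple, $\cm'_X(H)$ carries a universal bundle if and only if
$Z(H)$ is trivial. Biswas and Hoffmann \cite{BH} decided the existence
question for all $H$ and $d$, also over open subsets, by computing the
order of the obstruction class. Here we ask how large a cover is
needed to remove the obstruction.

By a \textit{cover} we mean a dominant generically finite morphism
$$
f\,:\,S\,\lr\,\cm'_X(H,d)
$$
from an irreducible variety. A \textit{universal bundle} on it is a
principal $H$-bundle over $X\times S$ whose restriction to
$X\times\{s\}$ represents $f(s)$ for every closed point $s$. Let
$i_X(H,d)$ be the greatest common divisor of the degrees of the covers
which carry a universal bundle.

For an almost simple group $G$, put $\delta(G)=1$ if $G$ is adjoint,
and otherwise define $\delta(G)$ by the following table. In type $D_n$
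we take $n\geq 4$, and $\HSpin$ denotes a half-spin group.
$$
\begin{array}{l|l}
G & \delta(G)\\ \hline
\SL_n/\mu_m & n/m\\
\Symp_{2n},\ \SO_{2n} & \text{the largest power of $2$ dividing $2n$}\\
\Spin_{2n+1} & 2^n\\
\HSpin_{2n},\ n\text{ even} & 2^{n-1}\\
\Spin_{2n},\ n\text{ not a power of }2 & 2^{n-1}\\
\Spin_{2n},\ n\text{ a power of }2 & 2^{n}\\
E_6\text{ simply connected} & 27\\
E_7\text{ simply connected} & 8
\end{array}
$$
Let $H_1,\ldots,H_s$ be the almost simple normal subgroups of $H$, and
set
$$
\delta(H)\,:=\,\delta(H_1)\cdots\delta(H_s)\, .
$$
Our main result is the following.

\begin{theorem}\label{main}
Let $H$ be a connected semisimple group. Then
$$
i_X(H,0)\,=\,\delta(H)\, .
$$
If $H\neq e$ and no $H_i$ is isomorphic to $\Spin_{4m}$ with
$m\geq 2$, then the degrees of the covers of $\cm'_X(H)$ carrying a
universal bundle are exactly the positive multiples of $\delta(H)$.
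\end{theorem}

Since $\delta(H)>1$ whenever $Z(H)\neq e$, this contains the
non-existence theorem of \cite{BBNN}. The proof also applies to other
topological types.

\begin{theorem}\label{types}
Let $H$ be connected reductive, and let $\ol d\in\pi_1(H^{\ad})$ be
the image of $d\in\pi_1(H)$. Then $i_X(H,d)$ divides $\delta(H)$, and
every prime factor of the quotient divides the order of $\ol d$.
\end{theorem}

\begin{remark}
Each character of $Z(H)$ gives a Brauer class on the moduli space, and
a cover with a universal bundle has to split all of these classes. The
index of one such class was studied for symplectic and orthogonal
bundles in \cite{BCD}; see also \cite{DR}. The entries of the table
with cyclic centre are the maximal indices of Tits algebras, found by
Merkurjev \cite{Me}. For these groups Theorem \ref{main} follows from
his result by specialisation (Proposition \ref{reduction}). The entries
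for $\Spin_{2n}$ are the torsion index of $\PSO_{2n}$, found by Totaro
\cite{To}, which is an upper bound for our problem.

What is new is the lower bound when $Z(H)$ is not cyclic. It cannot be
read off from the indices of the individual classes. For $(\SL_2)^3$
modulo the diagonal $\mu_2$, each class has index at most $4$, whereas
$\delta=8$. For $\Spin_8$, each class has index at most $8$, whereas
$\delta=16$.
\end{remark}

\begin{remark}
Two questions are left open. We do not compute $i_X(H,d)$ at the
primes dividing the order of $\ol d$; the case of $\GL_n$ shows that
it can differ from $\delta(H)$ at each of them. Also, when $H$ has a
factor $\Spin_{4m}$, we do not know whether the greatest common
divisor in Theorem \ref{main} is the degree of a single cover.
\end{remark}

\section{Existence of universal bundle on covers}

We first collect some facts about Brauer groups, for which
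\cite{GS} is a general reference. Brauer groups and torsors are always
taken over fields containing $\bc$. We fix a compatible system of
roots of unity, and write $(a,b)_n$ for the symbol algebra of degree
$n$ and for its class.

\begin{remark}\label{index}
For a finite set $\ca\subset\Br(k)$, let $\ind_k(\ca)$ be the greatest
common divisor of the degrees of the finite extensions of $k$ which
split every element of $\ca$. It depends only on the subgroup
generated by $\ca$. We write $\ind_k(\ca,\alpha)$ for
$\ind_k(\ca\cup\{\alpha\})$.
\begin{enumerate}
\item For a single class this is the Schur index. It is the degree of
a splitting field, and it has the same prime factors as the order of
the class.
\item Taking tensor products of fields shows that $\ind_{k'}(\ca)$
divides $\ind_k(\ca)$ for any extension $k'/k$, and that
$\ind_k(\ca\cup\cb)$ divides $\ind_k(\ca)\ind_k(\cb)$.
\item Consequently the $p$-part of $\ind_k(\ca)$ is the index of the
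set of $p$-primary components of the elements of $\ca$.
\end{enumerate}
\end{remark}

\begin{remark}\label{tits}
Let $\xi$ be an $H^{\ad}$-torsor over $k$, and let
$\partial\xi\in H^2(k,Z(H))$ be the obstruction to lifting it to $H$.
The \textit{Tits homomorphism} \cite{Ti} is
$$
\tau_\xi\,:\,X^*(Z(H))\,\lr\,\Br(k)\, ,\qquad
\chi\,\longmapsto\,\chi_*\partial\xi\, ,
$$
where $X^*$ denotes the character group. Its image is finite.
\begin{enumerate}
\item As $Z(H)$ is a product of groups $\Gm$ and $\mu_n$, we have
$\partial\xi=0$ if and only if $\tau_\xi=0$.
\item Let $P$ be a projective $H^{\ad}$-variety with an
$H$-equivariant vector bundle of rank $r$ on which $Z(H)$ acts by
$\chi$. Then $\tau_\xi(\chi)$ has index dividing $r$ over the residue
field of any point of the twist of $P$ by $\xi$. In particular, the
index of $\tau_\xi(\chi)$ divides the dimension of any representation
with central character $\chi$.
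\item We have $H^{\ad}=\prod H_i^{\ad}$, so
$\xi=(\xi_1,\ldots,\xi_s)$. Functoriality of $\partial$ for the
homomorphism $\prod H_i\to H$ gives
\begin{equation}\label{sum}
\tau_\xi(\chi)\,=\,\sum_{i=1}^s\tau_{\xi_i}(\chi|_{Z(H_i)})\, .
\end{equation}
Each restriction map $X^*(Z(H))\to X^*(Z(H_i))$ is surjective.
\end{enumerate}
\end{remark}

Let $\fb$ be the stack of $H$-bundles of type $d$ on $X$. It is smooth
and irreducible. Let $\fb\to\ol\fb$ be its rigidification along $Z(H)$
\cite[Theorem 5.1.5]{ACV}. This is a $Z(H)$-gerbe over a smooth
irreducible algebraic stack, and $\cm'_X(H,d)$ is a non-empty open
substack of $\ol\fb$ \cite[Sections 2 and 6]{BH}.

Fix a point $x_0\in X$. Restriction to $x_0$ is a morphism
$\fb\to BH$, and it induces $\ol\fb\to BH^{\ad}$. So every point
$u\in\ol\fb(k)$ determines an $H^{\ad}$-torsor $\xi_u$ over $k$. Let
$\mathbb K$ be the function field of $\cm'_X(H,d)$, and let $\zeta$ be
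the torsor over $\mathbb K$ determined by the generic point.

\begin{lemma}\label{covers}
A finite extension of $\mathbb K$ is the function field of a cover
carrying a universal bundle if and only if it splits $\im\tau_\zeta$.
In particular, $i_X(H,d)=\ind_{\mathbb K}(\im\tau_\zeta)$.
\end{lemma}

\begin{proof}
The morphism $\fb\to\ol\fb\times_{BH^{\ad}}BH$ is a morphism of
$Z(H)$-gerbes, hence an isomorphism. So a point $u$ lifts to $\fb$ if
and only if $\partial\xi_u=0$. A universal bundle on a cover $f$ is a
lift of $f$ to $\fb$, since a morphism of varieties is determined by
its values at closed points. A lift at the generic point of $S$
extends over an open subset. Now use Remark \ref{tits}(1).
\end{proof}

The next bound is contained in \cite{Me} and \cite{To}. We give a
proof for completeness.

\begin{proposition}\label{upper}
Let $G$ be almost simple, and let $\xi$ be a $G^{\ad}$-torsor over
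$k$. Then $\ind_k(\im\tau_\xi)$ divides $\delta(G)$.
\end{proposition}

\begin{proof}
For $G=\SL_n/\mu_m$, the image is generated by $m[A]$, where $A$ has
degree $n$. Let $p^a$ and $p^b$ be the $p$-parts of $n$ and $m$, and
let $A_p$ be the factor of $A$ of degree $p^a$. The index of
$p^b[A_p]$ is a power of $p$ dividing $\binom{p^a}{p^b}$, so it divides
$p^{a-b}$, as required.

For the other groups with non-trivial cyclic centre, apply Remarks
\ref{index}(1) and \ref{tits}(2) to the standard, spin or half-spin
representation, or to the representation of dimension $27$ or $56$.

There remains $G=\Spin_{2n}$ with $n$ even, where the index is a power
of $2$. Let $V$ be the standard representation. Let $P$ be the variety
of pairs $L\subset E$, where $L$ is a line and $E$ belongs to one
family of maximal isotropic subspaces of $V$. The central characters
of $L$ and of the spinor line bundle generate $X^*(Z(G))$. So by
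Remark \ref{tits}(2) it suffices to find a zero-cycle on the twist of
$P$ whose degree is an odd multiple of $\delta(G)$. We use Chern
classes of $E^\vee\otimes L$ and $V\otimes L$. These bundles are
$G^{\ad}$-equivariant, so they descend to the twist, and degrees can
be computed on $P$.

Put $c_j=c_j(E^\vee)$, $c(t)=\sum c_jt^j$ and $h=c_1(L)$. Then
$$
c_n=0\, ,\qquad c(t)c(-t)=1\, ,\qquad \sum_{j=0}^{n-1}c_jh^{n-j}=0\, ,
$$
and $\omega:=h^{n-1}c_1\cdots c_{n-1}$ has degree $\pm2^{n-1}$ (see
\cite[\S86]{EKM}). Let $R$ be the graded $\bz_{(2)}$-algebra defined
by these generators and relations. In $R/2R$ the middle relation says
that $c_j^2=0$ for $j>0$, and the top graded piece is spanned by
$\omega$. So any homogeneous element of $R$ congruent to $\omega$
modulo $2$ is a unit multiple of $\omega$. We now compute in $R/2R$,
using the identity
\begin{equation}\label{det}
\det\left(\tbinom ab\right)_{1\leq a\leq m,\ 0\leq b<m}\,=\,1\, .
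\end{equation}

Write $n=qr$, with $q$ a power of $2$ and $r$ odd. The Chern
polynomial of $E^\vee\otimes L$ is $(1+ht)^nc(t/(1+ht))$. The
coefficients $z_i$ of its $r$-th root are polynomials over $\bz_{(2)}$
in the Chern classes of this bundle. As $c(t)^2=1$ in $R/2R$, we have
there
$$
z_i\,=\,\sum_{j=0}^i\binom{q-j}{i-j}c_jh^{i-j}\, .
$$

Suppose that $r>1$. Then $z_1\cdots z_{q-1}=c_1\cdots c_{q-1}$ and
$z_q^2=h^{2q}$. For $i>q$ only the terms with $j>q$ occur in $z_i$,
with coefficients $\binom{i-q-1}{j-q-1}$. So \eqref{det} gives
$z_{q+2}\cdots z_n=h^{n-q-1}c_{q+1}\cdots c_{n-1}$. Hence
$$
z_1\cdots z_{q-1}\,z_q^2\,z_{q+2}\cdots z_n
\,=\,h^{n+q-1}\prod_{0<j<n,\ j\neq q}c_j\,=\,\omega\, ,
$$
where the last step uses the relation for $h^n$. This gives an odd
multiple of $2^{n-1}$.

Suppose that $r=1$. The sum
$\sum_{j\geq1}\binom{n-j}{n-i}c_jh^{i-j}$ equals $z_i$ for $0<i<n$, and
equals $h^n$ for $i=n$. So $z_2\cdots z_{n-1}h^n=\omega$ by
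\eqref{det}. Integrally, $c_n(V\otimes L)=\binom{2n}{n}h^n$ and
$\binom{2n}n\equiv2\pmod 4$. Therefore
$z_2\cdots z_{n-1}c_n(V\otimes L)$ gives an odd multiple of $2^n$.
\end{proof}

\begin{theorem}\label{exist}
For all $H$ and $d$, the number $i_X(H,d)$ divides $\delta(H)$. If
$H\neq e$ and every $Z(H_i)$ is cyclic, then every positive multiple
of $\delta(H)$ is the degree of a cover carrying a universal bundle.
\end{theorem}

\begin{proof}
By \eqref{sum}, a field splitting every $\im\tau_{\zeta_i}$ splits
$\im\tau_\zeta$. So the first statement follows from Lemma
\ref{covers}, Proposition \ref{upper} and Remark \ref{index}(2).

If the groups $\im\tau_{\zeta_i}$ are cyclic, we can split them one
after another using Remark \ref{index}(1). This gives a splitting
field of degree dividing $\delta(H)$. It is the function field of a
variety of positive dimension, so it has extensions of every degree.
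\end{proof}

\section{Nonexistence of universal bundle on covers}

We start with a valuation argument of a kind that is standard in the
theory of division algebras (see \cite{TW}).

\begin{lemma}\label{val}
Let $a\in k^*$ be such that $l=k(a^{1/n})$ has degree $n$ over $k$.
Let $\ca\subset\Br(k)$ be finite, and let $\alpha\in\Br(k)$. Then
$$
n\cdot\ind_l(\ca,\alpha)\quad\text{divides}\quad
\ind_{k((t))}(\ca,\,\alpha+(a,t)_n)\, .
$$
\end{lemma}

\begin{proof}
Let $K'$ be a finite extension of $k((t))$ which splits $\ca$ and
$\alpha+(a,t)_n$. Write $K'=k'((\pi))$, with $k'/k$ finite, and let
$e$ be the ramification index. Taking residues shows that $a^e$ is an
$n$-th power in $k'$. So $l'=k'(a^{1/n})$ has degree dividing $e$ over
$k'$.

The field $l'((\pi))$ splits $(a,t)_n$, so it splits $\ca$ and
$\alpha$. As $\Br(l')\to\Br(l'((\pi)))$ is injective, $l'$ splits them
too. Thus $n\cdot\ind_l(\ca,\alpha)$ divides $[l':k]$, which divides
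$e[k':k]=[K':k((t))]$.
\end{proof}

\begin{lemma}\label{spec}
Let $R\supset\bc$ be a regular local ring with fraction field $K$ and
residue field $\kappa$, and let $\ca\subset\Br(R)$ be finite. Then
$\ind_\kappa(\ca)$ divides $\ind_K(\ca)$. In particular, the index is
unchanged by a finitely generated purely transcendental extension.
\end{lemma}

\begin{proof}
For a discrete valuation ring, pass to the completion $\kappa[[t]]$,
whose Brauer group is $\Br(\kappa)$, and use Lemma \ref{val} with
$n=1$. The general case follows by dividing successively by the
members of a regular system of parameters. For the last statement,
use a rational point of affine space.
\end{proof}

\begin{proposition}\label{reduction}
Let $p$ be a prime not dividing the order of $\ol d$, and let $\xi$ be
an $H^{\ad}$-torsor over any field $k$. Then the $p$-part of
$\ind_k(\im\tau_\xi)$ divides $i_X(H,d)$.
\end{proposition}

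\begin{proof}
Suppose first that $\xi=\xi_u$ for some $u\in\ol\fb(k)$. By
\cite[Th\'eor\`eme 6.3]{LM}, the point $u$ factors through a smooth
morphism $U\to\ol\fb$ from a connected affine scheme. Then $U$ is
smooth, and its generic point maps to that of $\cm'_X(H,d)$. By Lemma
\ref{spec} and Remark \ref{index}(2), $\ind_k(\im\tau_\xi)$ divides
$\ind_{\mathbb K}(\im\tau_\zeta)=i_X(H,d)$.

Next we produce such points $u$. Let $\ol\lambda$ be a cocharacter of
$H^{\ad}$ of class $\ol d$. As $H$ and $H^{\ad}$ have the same coroot
lattice, it lifts to a cocharacter $\lambda$ of $H$ of class $d$. Let
$L\subset H$ be the centraliser of $\lambda$. An $L$-torsor over a
scheme $S$, together with the line bundle ${\mathcal O}_X(x_0)$, gives
an $H$-bundle of type $d$ over $X\times S$ by means of the
homomorphism
$$
L\times\Gm\,\lr\, H\, ,\qquad (g,t)\,\longmapsto\, g\lambda(t)\, .
$$
The resulting morphism $BL\to\fb$ is the identity on $Z(H)$, so it
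induces $B(L/Z(H))\to\ol\fb$. The composition with
$\ol\fb\to BH^{\ad}$ is extension of structure group. Hence every
torsor which reduces to the centraliser of $\ol\lambda$ is of the form
$\xi_u$.

By Remark \ref{index}(3) and \eqref{sum}, it now suffices to replace
each $\xi_i$ by a torsor which has the same $p$-primary Tits classes
and reduces to the centraliser of a cocharacter of class $\ol d_i$.
Here $\ol d_i\in\pi_1(H_i^{\ad})$ is the $i$-th component of $\ol d$.
If $\ol d_i=0$, keep $\xi_i$ and use the trivial cocharacter. If $p$
does not divide the order of $\pi_1(H_i^{\ad})$, use the trivial
torsor.

In the remaining case the order of $\pi_1(H_i^{\ad})$ is not a prime
power, so $H_i^{\ad}=\PGL_n$. Write $n=qr$, where $q$ is the $p$-part.
Then $\ol d_i$ is the class of $qj$ for some $j$. If $\xi_i$
corresponds to the algebra $A$, with factor $A_p$ of degree $q$, use
$A_p\otimes M_r(k)$ and a cocharacter of $\GL_r$ of degree $j$.
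\end{proof}

It remains to construct a torsor with $\ind(\im\tau_\xi)=\delta(H)$.
The following proposition allows us to do this one factor at a time.

\begin{proposition}\label{key}
Let $G$ be almost simple, and let $k$ be a field. There exist an
extension $K/k$ and a $G^{\ad}$-torsor $\xi$ over $K$ with the
following property. For every finitely generated abelian group
$\Lambda$, every surjective homomorphism $\rho:\Lambda\to X^*(Z(G))$
and every homomorphism $\alpha:\Lambda\to\Br(k)$,
$$
\delta(G)\cdot\ind_k(\im\alpha)\quad\text{divides}\quad
\ind_K(\im(\alpha+\tau_\xi\circ\rho))\, .
$$
\end{proposition}

We will deduce it from Lemmas \ref{cyclic} and \ref{spin}.

\begin{definition}
Let $K/k$ be an extension. A class $\beta\in\Br(K)$ has
\textit{excess $N$ over $k$} if $N\cdot\ind_k(\ca,\alpha)$ divides
$\ind_K(\ca,\alpha+\beta)$ for all finite $\ca\subset\Br(k)$ and all
$\alpha\in\Br(k)$.
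\end{definition}

By Lemmas \ref{val} and \ref{spec}, the class $(s,t)_m$ over
$k(s)((t))$ has excess $m$. If $\beta_1\in\Br(K_1)$ has excess $N_1$
over $k$, and $\beta_2\in\Br(K_2)$ has excess $N_2$ over $K_1$, then
$\beta_1+\beta_2$ has excess $N_1N_2$ over $k$. So if $K_0=k$ and
$K_j=K_{j-1}(s_j)((t_j))$, then
\begin{equation}\label{symbols}
(s_1,t_1)_m+\cdots+(s_r,t_r)_m\,\in\,\Br(K_r)
\end{equation}
has excess $m^r$ over $k$.

\begin{lemma}\label{cyclic}
Let $G$ be almost simple, and not $\Spin_{2n}$ with $n\geq4$ a power
of $2$. For every $k$ there is a $G^{\ad}$-torsor $\xi$ over an
extension of $k$ such that $\im\tau_\xi$ is generated by a class of
excess $\delta(G)$ over $k$.
\end{lemma}

\begin{proof}
There is nothing to prove if $G$ is adjoint.

\smallskip
\textit{Classical groups.} Suppose that $G(\bc)$ contains $r$ pairs
$(g_j,g_j')$ of elements of finite order, such that different pairs
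commute and every commutator $[g_j,g'_j]$ is the same central element
$z$, of order $m$. Let $N$ be a common multiple of the orders. The
Kummer characters of the $s_j$ and $t_j$ give a homomorphism from the
absolute Galois group of $K_r$ to $(\bz/N)^{2r}$, and the pairs give a
homomorphism $(\bz/N)^{2r}\to G^{\ad}(\bc)$. Let $\xi$ be the
resulting torsor. Computing $\partial\xi$ with the lifts
$\prod_jg_j^{a_j}(g_j')^{b_j}$ gives, up to sign, the sum of the cup
products of the characters of $s_j$ and $t_j$, with values in
$\langle z\rangle$. So $\im\tau_\xi$ is generated by \eqref{symbols}.
It therefore suffices to find such pairs with $m^r=\delta(G)$.

For a quotient of $\SL_n$, take one pair: the diagonal matrix of
$n$-th roots of unity and the cyclic permutation matrix, both scaled
to have determinant $1$. Their commutator generates the centre.

For $\Symp_{2n}$, and for $\SO_{2n}$ with $n$ even, write
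$\bc^{2n}=(\bc^2)^{\otimes r}\otimes\bc^{n'}$ with $n'$ odd. Give each
factor a symmetric form, except that the first is symplectic in the
case of $\Symp_{2n}$. In each factor $\bc^2$ take anticommuting
generators of the dihedral or quaternion group of order $8$. For
$\SO_{2n}$ with $n$ odd, one anticommuting pair is needed. The
constructions just given provide one in $\SO_6=\SL_4/\mu_2$ and one in
$\SO_4$, and we take an orthogonal sum of these.

The inverse image in $\Spin_{2n+1}$ of the diagonal subgroup of
$\SO_{2n+1}$, for an orthonormal basis, is extraspecial of order
$2^{2n+1}$. It contains $n$ pairs with $z=-1$. For $\Spin_{2n}$ and
$\HSpin_{2n}$, use the $n-1$ pairs in the subgroup $\Spin_{2n-1}$.

\smallskip
\textit{Reduction for $E_6$ and $E_7$.} Here $Z(G)$ has prime order
$p$, equal to $3$ or $2$. Consider the vertex of the fundamental
alcove whose removal from the extended Dynkin diagram leaves $3A_2$,
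respectively $A_7$. Let $c\in G$ be the corresponding element. Its
image in $G^{\ad}$ has order $p$; let $C\subset G^{\ad}$ be the
centraliser of this image. The commutator with $c$ is a homomorphism
$\phi:C\to Z(G)$, whose kernel $C_0$ is the image of the centraliser
of $c$ in $G$. The vertex is fixed by the action of $Z(G)$ on the
alcove, so $c$ is conjugate to $zc$ for every $z\in Z(G)$. Thus $\phi$
is surjective.

We claim that it suffices to find a generator $\chi$ of $X^*(Z(G))$
and a $C_0$-torsor $\eta_0$, over an extension of $k$, such that
$\tau_{\eta_0}(\chi)$ has excess $\delta(G)/p$.

To see this, choose a dense open subset $U$ of a representation of $C$
over $k$ such that $U\to U/C$ is a $C$-torsor. Let $\eta$ be its
generic fibre, over $F=k(U/C)$. The cyclic extension defined by
$\phi_*\eta$ is $l=k(U/C_0)$, of degree $p$. Let $\xi$ be the torsor
over $F((t))$ obtained from $\eta$ and the Kummer class of $t$ by the
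homomorphism
$$
C\times\bz/p\,\lr\, G^{\ad}\, ,\qquad (g,j)\,\longmapsto\, gc^j\, .
$$
The coboundary of a product of two commuting cocycles is the sum of
their coboundaries and the cup product given by the commutator. The
Kummer class has zero coboundary, as it lifts to the cyclic group
$\langle c\rangle\subset G$. Hence
$$
\tau_\xi(\chi)\,=\,\tau_\eta(\chi)+(a,t)_p
$$
for some $a$ with $l=F(a^{1/p})$. Over $l$, the torsor $\eta$ is
induced from the generic fibre of $U\to U/C_0$. By Hilbert's Theorem
90, $\eta_0$ is the fibre of $U\to U/C_0$ at some point. So
$\tau_\eta(\chi)_l$ has excess $\delta(G)/p$ over $k$, by Lemma
\ref{spec}. Lemma \ref{val} now shows that $\tau_\xi(\chi)$ has excess
$\delta(G)$, which proves the claim.

\smallskip
\textit{The group $E_6$.} The centraliser of $c$ is $(\SL_3)^3$ modulo
the diagonal $\mu_3$. The $27$-dimensional representation restricts to
$\bigoplus_{i\in\bz/3}V_i\otimes V_{i+1}^\vee$, and
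$$
C_0\,=\,(\SL_3)^3/\{(z_1,z_2,z_3)\in\mu_3^3\mid z_1z_2z_3=1\}\, .
$$
So any three algebras $A_1,A_2,A_3$ of degree $3$ whose classes have
sum zero come from a $C_0$-torsor. Its Tits class, for a suitable
$\chi$, is $\beta=[A_1]-[A_2]$. Over $k(a,b)((t))$ take
$$
A_1=(a,\,t(a+b))_3\, ,\qquad A_2=(b,t)_3\, .
$$
The class $[A_1]+[A_2]=(ab,t)_3+(a,a+b)_3$ is split by adjoining
$w=(ab)^{1/3}$. Indeed, $(a,a)_3=0$, and $a(a+b)=a^2+w^3$ is the norm
of $a^{2/3}+w$. So a suitable $A_3$ exists. We have
$$
\beta\,=\,(a/b,\,t)_3+(a,a+b)_3\, .
$$
Put $y=(a/b)^{1/3}$ and $v=1+y^3$. Over $k(b,y)$ the second term
becomes $(b,v)_3$. This class has excess $3$ over $k$, because
$k(b,y)$ embeds in $k(b)((v))$. By Lemma \ref{val}, $\beta$ has excess
$9$.

\smallskip
\textit{The group $E_7$.} The centraliser of $c$ is $\SL_8/\mu_2$, and
$C_0=\SL_8/\mu_4$. So any algebra $A$ of degree $8$ with $4[A]=0$
comes from a $C_0$-torsor, with Tits class $\beta=2[A]$. Over
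$k(a,b)((t))$ take
$$
A\,=\,(a,\,t^2v)_8\, ,\qquad v\,=\,b^2-a\, .
$$
Then $4[A]=(a,b^2-a)_2=0$ and $\beta=(a,t)_2+(a,v)_4$. Put
$y=a^{1/2}$. Over $k(y,b)$ the second term becomes $(y,v)_2$. This
class has excess $2$ over $k$, because $k(y,b)$ embeds in $k(y)((v))$.
By Lemma \ref{val}, $\beta$ has excess $4$.
\end{proof}

For the excluded groups two Brauer classes have to be treated
together. We use equivariant Chow groups, as is usual for generic
torsors (see \cite{To} and Merkurjev's appendix to \cite{Ka}).
Localisation at the fixed points of a torus gives the factor
$2^{n-1}$, and a sum over the field with $n$ elements gives one more
factor $2$.

\begin{lemma}\label{spin}
Let $G=\Spin_{2n}$, where $n\geq4$ is a power of $2$. Let $\chi_1$ and
$\chi_2$ be the central characters of the standard representation
$V_1$ and of a half-spin representation $V_2$. For every $k$ there is
a $G^{\ad}$-torsor $\xi$ over an extension $K$ such that
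$$
2^n\ind_k(\ca,\alpha_1,\alpha_2)\quad\text{divides}\quad
\ind_K(\ca,\,\alpha_1+\tau_\xi(\chi_1),\,\alpha_2+\tau_\xi(\chi_2))
$$
for all finite $\ca\subset\Br(k)$ and all
$\alpha_1,\alpha_2\in\Br(k)$.
\end{lemma}

\begin{proof}
Let $U$ be a dense open subset of a representation of $G^{\ad}$ over
$k$ such that $U\to U/G^{\ad}$ is a torsor. Let $\xi$ be the generic
fibre, over $K=k(U/G^{\ad})$.

Put $N=\ind_k(\ca,\alpha_1,\alpha_2)$. Let $Y$ be a product of
Severi--Brauer varieties, one for each element of $\ca$, and let $B_i$
be an algebra of class $\alpha_i$, of degree $b_i$. The group
$G^{\ad}$ acts on
$$
P\,=\,Y\times\SB(B_1\otimes\End V_1)\times\SB(B_2\otimes\End V_2)\, .
$$
An extension of $K$ splits the classes in the statement exactly when
the generic fibre of $(P\times U)/G^{\ad}\to U/G^{\ad}$ has a point
over it. Take a closed point of this fibre, of degree $D$. We must
show that $2^nN$ divides $D$. The closure of the point, in the product
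of $P$ with the representation, is an invariant cycle. It defines a
class $z\in\CH^{\dim P}_{G^{\ad}}(P)$ of degree $D$.

\smallskip
\textit{Step 1: localisation.} Let $T\subset G^{\ad}$ be a split
maximal torus. Its character group is the root lattice
$$
Q\,=\,\Big\{\sum_{i=1}^n a_ix_i\ \Big|\ a_i\in\bz,\
\sum a_i\text{ even}\Big\}\, .
$$
The weights $\lambda$ of $V_1$ are the $\pm x_i$. The weights $\sigma$
of $V_2$ are obtained from $\sigma_0=\frac12\sum x_i$ by even numbers
of sign changes. The fixed locus $P^T$ has one component
$P_{\lambda,\sigma}\cong Y\times\SB(B_1)\times\SB(B_2)$ for each pair
of weights. Let $e_{\lambda,\sigma}$ be the equivariant Euler class of
its normal bundle. The localisation formula \cite{EG} gives
\begin{equation}\label{loc}
\frac DN\,=\,\sum_{\lambda,\sigma}m_{\lambda,\sigma}\, ,\qquad
m_{\lambda,\sigma}\,:=\,\frac1N\int_{P_{\lambda,\sigma}}
\frac{z}{e_{\lambda,\sigma}}\,\in\,\bq(x_1,\ldots,x_n)\, .
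\end{equation}
As $z$ is $G^{\ad}$-equivariant, we have
$w\cdot m_{\lambda,\sigma}=m_{w\lambda,w\sigma}$ for $w$ in the Weyl
group.

The weights of the normal bundle are the non-zero differences
$\lambda'-\lambda$ and $\sigma'-\sigma$. Once these are inverted,
$e_{\lambda,\sigma}$ becomes a unit in
$\CH_T(P_{\lambda,\sigma})=\CH(P_{\lambda,\sigma})\otimes\Sym Q$. Every
zero-cycle on $P_{\lambda,\sigma}$ has degree divisible by $N$.
Therefore
\begin{equation}\label{int}
m_{\lambda,\sigma}\,\in\,(\Sym Q)\big[(\lambda'-\lambda)^{-1},\,
(\sigma'-\sigma)^{-1}\ \big|\ \lambda'\neq\lambda,\
\sigma'\neq\sigma\big]\, .
\end{equation}

Over $\ol k$, the push-forward of $z$ along $Y$ is a class on a
product of two projective spaces. So there is a polynomial
$f\in\bq[h_1,h_2,x_1,\ldots,x_n]$, independent of $\lambda$ and
$\sigma$, such that
\begin{equation}\label{res}
m_{\lambda,\sigma}\,=\,\Res_{h_1=\lambda}\Res_{h_2=\sigma}
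\frac{f}{\prod_{\lambda'}(h_1-\lambda')^{b_1}
\prod_{\sigma'}(h_2-\sigma')^{b_2}}\, .
\end{equation}
Set
$$
u_i\,=\,m_{x_i,\sigma_0}+m_{-x_i,\sigma_0}\, ,\qquad
M_i\,=\,\sum_\sigma(m_{x_i,\sigma}+m_{-x_i,\sigma})\, .
$$
The sum of the residues at $h_1=\pm x_i$ is an integral over a contour
enclosing both points. So \eqref{res} shows that $u_i$ has no pole
along $x_i=0$. The sum of all the residues in $h_2$ creates no poles,
so $M_i$ has poles only along the hyperplanes $x_i=\pm x_j$ with
$j\neq i$.

The element $2x_i$ is part of a basis of $Q$. It can therefore be
cancelled from the denominator of $u_i$ given by \eqref{int}, with the
numerator remaining in $\Sym Q$. Thus
\begin{equation}\label{ui}
u_i\,\in\,(\Sym Q)[\Pi^{-1}]\, ,
\end{equation}
where $\Pi$ is the product of the roots and of the sums
$\sum_{j\in J}x_j$ over non-empty sets $J$ of even cardinality.

\smallskip
\textit{Step 2: the factor $2^{n-1}$.} Let $R$ be the localisation of
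$\bz[x_1,\ldots,x_n]$ at the set of primitive polynomials. By
\eqref{ui}, $u_i\in R$. Let $R_0\subset R$ be the subring of functions
which are even in each variable. Multiplying a denominator by its
transforms under sign changes shows that $R$ is a free $R_0$-module,
with the squarefree monomials as a basis. The component of $u_i$ in
$R_0$ is
$$
\varphi_i\,=\,2^{-n}\sum_{\epsilon\in\{\pm1\}^n}\epsilon\cdot u_i
\,=\,2^{-n}(M_i+\epsilon_1\cdot M_i)\, ,
$$
where $\epsilon_1$ changes the sign of $x_1$. By the description of the
poles of $M_i$ and Gauss's lemma,
$$
\varphi_i\,\in\,\bz[x_1^2,\ldots,x_n^2][\Delta^{-1}]\, ,\qquad
\Delta\,=\,\prod_{j<j'}(x_j^2-x_{j'}^2)\, .
$$
Permutations of the variables permute the $\varphi_i$ accordingly, and
\eqref{loc} gives
\begin{equation}\label{total}
\sum_{i=1}^n\varphi_i\,=\,\frac{D}{2^{n-1}N}\, .
\end{equation}
In particular, the right-hand side is an integer.

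\smallskip
\textit{Step 3: the last factor $2$.} Denote reduction modulo $2$ by a
bar. For a new variable $a$, write $x+a$ for $(x_1+a,\ldots,x_n+a)$.
The reduction of any element of $Q$ is invariant under $x\mapsto x+a$.
By \eqref{ui}, so is $\ol u_i$. Using the basis of squarefree
monomials, we see that
$$
\ol\varphi_i\,=\,\frac{\partial^n}{\partial x_1\cdots\partial x_n}
\big(x_1\cdots x_n\,\ol u_i\big)\, .
$$
Hence
$$
\ol\varphi_i(x+a)\,=\,\frac{\partial^n}{\partial x_1\cdots\partial x_n}
\big((x_1+a)\cdots(x_n+a)\,\ol u_i(x)\big)\, ,
$$
which has degree at most $n$ in $a$. Now $\ol\varphi_i$ is a function
of the $x_j^2$, and $\ol\Delta(x+a)=\ol\Delta(x)$. So
$\ol\varphi_i(x+a)$ is a polynomial of degree at most $n/2$ in $a^2$,
with coefficients in $\bff_2[x_1,\ldots,x_n][\ol\Delta^{-1}]$.

Since $n$ is a power of $2$, we can index the variables by the
elements of the field $\bff_n$. Let $y$ be the point with coordinates
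$y_v=v$, for $v\in\bff_n$. Then $\ol\Delta(y)\neq0$, and
$\ol\varphi_0(y+a)=g(a^2)$ for a polynomial $g$ over $\bff_n$ of degree
at most $n/2$. For $w\in\bff_n$, the permutation $v\mapsto v+w$ of the
indices gives $\ol\varphi_w(y)=\ol\varphi_0(y+w)$. Consequently
$$
\sum_{w\in\bff_n}\ol\varphi_w(y)\,=\,\sum_{w\in\bff_n}g(w^2)
\,=\,\sum_{w\in\bff_n}g(w)\,=\,0\, ,
$$
because $\sum_{w\in\bff_n}w^j=0$ for $0\leq j<n-1$, and $n/2<n-1$. So
the integer in \eqref{total} is even, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that Lemma \ref{cyclic} applies, and let $\xi$ and
$\beta$ be the torsor and the generator it provides. Put
$\Lambda'=\ker(\tau_\xi\circ\rho)$ and $\ca=\alpha(\Lambda')$. Choose
$\nu\in\Lambda$ with $\tau_\xi(\rho(\nu))=\beta$, so that
$\Lambda=\Lambda'+\bz\nu$. Then $\im\alpha$ is generated by $\ca$ and
$\alpha(\nu)$, while $\im(\alpha+\tau_\xi\circ\rho)$ is generated by
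$\ca$ and $\alpha(\nu)+\beta$. The assertion follows from the
definition of excess.

Otherwise Lemma \ref{spin} applies, and $\chi_1,\chi_2$ generate
$X^*(Z(G))$. Choose $\nu_i\in\Lambda$ with $\rho(\nu_i)=\chi_i$, and use
that lemma with $\ca=\alpha(\ker\rho)$ and $\alpha_i=\alpha(\nu_i)$.
\end{proof}

\begin{theorem}\label{nonexist}
Let $p$ be a prime not dividing the order of $\ol d$. If the degree of
a cover of $\cm'_X(H,d)$ is not divisible by the $p$-part of
$\delta(H)$, then the cover carries no universal bundle.
\end{theorem}

\begin{proof}
Put $\Lambda=X^*(Z(H))$, and let $\rho_i:\Lambda\to X^*(Z(H_i))$ be
the restriction. Start with $k_0=\bc$ and $\alpha_0=0$. For
$i=1,\ldots,s$, apply Proposition \ref{key} to $H_i$ and $k_{i-1}$. We
obtain a field $k_i$ and a torsor $\xi_i$ over it, and we set
$$
\alpha_i\,=\,\alpha_{i-1}+\tau_{\xi_i}\circ\rho_i\,:\,
\Lambda\,\lr\,\Br(k_i)\, .
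$$
By induction, $\delta(H_1)\cdots\delta(H_i)$ divides
$\ind_{k_i}(\im\alpha_i)$. By \eqref{sum}, $\alpha_s$ is the Tits
homomorphism of the $H^{\ad}$-torsor $(\xi_1,\ldots,\xi_s)$ over
$k_s$. Proposition \ref{reduction} now shows that the $p$-part of
$\delta(H)$ divides $i_X(H,d)$.
\end{proof}

Theorems \ref{exist} and \ref{nonexist} together prove Theorem
\ref{types}. For $d=0$ they prove Theorem \ref{main}, because the
groups $\Spin_{4m}$ with $m\geq2$ are the only almost simple groups
whose centre is not cyclic.

\end{document}
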